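\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}{Remark}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathcal K}
\def\Ent{\mathcal O}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\ep{\varepsilon}
\def\id{\mathrm{id}}
\def\e{\mathbf e}
\title{\textbf{The Volterra lattice with constant boundary values, iterated commutators, and non-integrability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
The Volterra lattice with non-zero constant boundary values is known to be completely integrable when it has two nodes, which includes the SIR model with vaccination, and when it has three nodes and equal boundary values.
We prove that no other case is integrable by meromorphic or differentially algebraic functions.
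For every size, and for all complex boundary values that are not both zero, we determine the conserved quantities that are meromorphic in the logarithmic coordinates or differentially algebraic over such functions.
They all depend on the known ones: one if the size is even, two if it is odd and the boundary values are equal, and none otherwise.
In particular, no further conserved quantity can be expressed through quadratures or the Lambert W function.
The proof uses iterated commutators of two holonomy maps at infinity.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Volterra lattice $\dot a_i=a_i(a_{i+1}-a_{i-1})$ is completely integrable for every number $M$ of nodes if it is periodic or if its boundary nodes vanish \cite{KM75, Suris03}.
Nobe \cite{Nobe24} studied the lattice whose boundary nodes are held at non-zero constants, $a_0=\alpha$ and $a_{M+1}=\beta$.
He found one conserved quantity for even $M$, and two for odd $M$ with $\alpha=\beta$.
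They give complete integrability for $M=2$, and for $M=3$ with $\alpha=\beta$.
The first case contains the SIR model with vaccination (the SIRv model), which he solved implicitly with the Lambert W function.
For the other cases, he inferred from numerical examination that integrability fails in general.
This leaves open both a proof and the possibility of exceptional sizes or boundary values.

The lattice is a Lotka--Volterra system with linear terms.
For other interaction matrices, integrable families of such systems are constructed in \cite{CHK19, KMQ26}, and chaos in dimension four is studied numerically in \cite{CHK19, CKDB26}.
The closest analytical work that we know is that of Duarte, Fernandes and Oliva \cite{DFO98} on the non-integrability of a four-species chain with a variable coupling constant.
None of these covers the present lattice, whose couplings are fixed and whose inner nodes have no linear terms.
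The standard obstructions of Ziglin \cite{Ziglin82} and of Morales-Ruiz and Ramis \cite{MR01}, as well as the irreducibility test of Casale and Weil \cite{CW15}, start from a particular solution.
Here the evident non-constant particular solutions lie in the hyperplanes $a_i=0$, where even the Hamiltonian is not meromorphic.

We settle the question for all $M$ and all $(\alpha,\beta)\neq(0,0)$, within the class of functions that are differentially algebraic over the meromorphic functions of $\log a_1,\ldots,\log a_M$.
Every conserved quantity in this class depends on those of \cite{Nobe24}, so the two cases above are the only integrable ones (Theorem \ref{thm:class}).
This follows from a stronger statement.
If a local conserved quantity is independent of the known ones, then its derivatives of all orders in $M-1$ fixed directions are algebraically independent (Theorem \ref{thm:main}).

The proof follows solutions with large $a_1$ and $a_2$ along two paths in complex time.
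This produces two maps close to the identity, whose iterated commutators converge to the identity on a fixed domain.
The convergence mechanism is due to Ghys \cite{Ghys93}, after Zassenhaus, and related ideas underlie \cite{Nakai94, LR03}.
Computing the leading terms of commutators of holonomy maps by brackets is also a known technique; see, e.g., \cite{GMN08}.
We combine these ideas with a determinant estimate in the spirit of Poincar\'e's non-integrability argument.
The estimate needs no assumption on the behaviour of the conserved quantity at infinity.

In \S\ref{sec:VL}, we recall the known conserved quantities, reduce the lattice to a Hamiltonian system on a cross section, and construct the two maps.
In \S\ref{sec:comm}, we analyse their commutators and prove the main theorems.
Remarks on the real phase space follow in \S\ref{sec:concl}.

\section{The Volterra lattice near infinity}\label{sec:VL}

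Let $M\geq2$ and $\alpha,\beta\in\C$.
In the coordinates $u_i=\log a_i$ on $\C^M$, the Volterra lattice with the constant boundary is
\begin{align}
\dot u_i=a_{i+1}-a_{i-1},\quad a_i=e^{u_i}\quad(1\leq i\leq M),
\qquad a_0=\alpha,\quad a_{M+1}=\beta.
\label{eq:VL}
\end{align}
We denote its vector field by $Y$.

\subsection{Conserved quantities}\label{subsec:CQ}

A \textit{conserved quantity} is a holomorphic function $F$ with $YF=0$ on a connected open subset of $\C^M$, which may be arbitrarily small.
Real analytic conserved quantities are included by complexification.
With sums over $1\leq i\leq M$, put
\begin{align*}
G_1=\sum_ia_i-\alpha\sum_{i\ \mathrm{even}}u_i,
\qquad
G_2=\sum_{i\ \mathrm{odd}}u_i,
\qquad
H_{01}=G_1-\beta G_2.
\end{align*}
Since $Y\sum_ia_i=\beta a_M-\alpha a_1$, the function $H_{01}$ is conserved for even $M$, and $G_1,G_2$ are conserved for odd $M$ with $\alpha=\beta$ \cite{Nobe24}.
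We call a conserved quantity $F$ \textit{additional} if the form
\begin{align}
\begin{cases}
dF\wedge dH_{01}&(M\mbox{ even}),\\
dF\wedge dG_1\wedge dG_2&(M\mbox{ odd},\ \alpha=\beta),\\
dF&(M\mbox{ odd},\ \alpha\neq\beta)
\end{cases}
\label{eq:additional}
\end{align}
does not vanish identically.

Near a regular point, any vector field has $M-1$ independent conserved quantities.
Integrability therefore refers to a class of functions, and we take a large one.
Let $\Ent$ be the ring of entire functions of $u$.
By the theorem of Poincar\'e and Cousin, its fraction field $\K$ is the field of all meromorphic functions on $\C^M$.
We call $F$ \textit{differentially algebraic} if $F$ and all its partial derivatives generate a field of finite transcendence degree over $\K$.
This class contains $\K$.
It is closed under algebraic operations, differentiation, integration of closed one-forms, and substitution into solutions of algebraic ODEs.
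Hence it contains the elementary and Liouvillian functions of $a_1,\ldots,a_M$, and the expressions built from them with the Lambert W function, elliptic functions or Painlev\'e transcendents.

If $M=2$, or if $M=3$ and $\alpha=\beta$, then $M-1$ independent conserved quantities are already known, so none is additional.
Moreover, the substitution $u_i\mapsto u_{M+1-i}$, $t\mapsto-t$ exchanges $\alpha$ and $\beta$.
Until the end of \S\ref{subsec:rel}, we therefore assume
\begin{align}
\alpha\neq0,\qquad m:=M-2\geq1,\qquad\mbox{and}\quad\beta\neq\alpha\ \mbox{ if }m=1.
\label{eq:assume}
\end{align}

\subsection{Poisson structure on a cross section}\label{subsec:PS}

We use a variant of the classical isoenergetic reduction \cite[\S45]{Arnold89}.
Introduce the linear coordinates
\begin{align*}
\sigma=u_1-u_2,\qquad\rho=u_2,\qquad y_1=u_1+u_3,\qquad y_j=u_{j+2}\quad(2\leq j\leq m)
\end{align*}
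and the function
\begin{align}
E:=\sum_{i=1}^Ma_i-\alpha u_2
=e^\rho(1+e^\sigma)+e^{y_1-\rho-\sigma}+\sum_{j=2}^me^{y_j}-\alpha\rho.
\label{eq:E}
\end{align}
From \eqref{eq:VL} we get
\begin{gather*}
\dot\sigma=a_1+a_2-a_3-\alpha=\frac{\partial E}{\partial\rho},
\qquad
\dot E=\beta a_M-\alpha a_3,
\\
\dot y_1=a_4-\alpha,
\qquad
\dot y_j=a_{j+3}-a_{j+1}\quad(2\leq j\leq m).
\end{gather*}
For a function $h(E,y)$, write $h_{(j)}=\partial h/\partial y_j$ for $1\leq j\leq m$, and put $h_{(0)}=-\alpha\,\partial h/\partial E$ and $h_{(m+1)}=-\beta\,\partial h/\partial E$.
Let
\begin{align}
X_h=\sum_{j=1}^m\left(h_{(j+1)}-h_{(j-1)}\right)\frac{\partial}{\partial y_j}
+\left(\beta h_{(m)}-\alpha h_{(1)}\right)\frac{\partial}{\partial E}.
\label{eq:Xh}
\end{align}
The bracket $\{h,f\}:=X_hf$ is skew-symmetric with constant coefficients, so it is a Poisson bracket.

Where $\dot\sigma\neq0$, we can solve \eqref{eq:E} locally for $\rho=\rho(\sigma,E,y)$.
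The function $h=-\rho$ satisfies $\partial h/\partial E=-1/\dot\sigma$ and $\partial h/\partial y_j=a_{j+2}/\dot\sigma$.
Hence, with $\sigma$ as the time, \eqref{eq:VL} becomes the non-autonomous Hamiltonian system
\begin{align}
\frac{d}{d\sigma}(E,y)=X_{-\rho}.
\label{eq:reduced}
\end{align}
This holds for both parities of $M$, whether or not $\alpha=\beta$.

\begin{lmm}\label{lmm:kernel}
Let $f$ be a conserved quantity near a point where $\dot\sigma\neq0$, and regard its restriction to the hyperplane $\sigma=\mathrm{const}$ as a function of $(E,y)$.
If $X_f$ vanishes at this point, then so does the form \eqref{eq:additional} for $f$.
\end{lmm}

\begin{proof}
We have $G_1=E-\alpha\sum_{j\ \mathrm{even}}y_j$ and $G_2=\sum_{j\ \mathrm{odd}}y_j$.
At the given point, $f_{(j+1)}=f_{(j-1)}$ for $1\leq j\leq m$.
Thus, on the hyperplane,
\begin{align*}
df=f_E\,dG_1+f_{(1)}\,dG_2,\qquad f_E=\partial f/\partial E.
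\end{align*}
If $m$ is even, then $f_{(1)}=f_{(m+1)}=-\beta f_E$, and $df=f_E\,dH_{01}$.
If $m$ is odd, then $f_{(0)}=f_{(m+1)}$ and $\beta f_{(m)}=\alpha f_{(1)}$ give $(\alpha-\beta)f_E=(\alpha-\beta)f_{(1)}=0$.
In each of the three cases of \eqref{eq:additional}, $df$ therefore agrees on the hyperplane with a combination of the differentials of the known conserved quantities.
Both sides annihilate the transversal vector $Y$, so they agree on the whole tangent space.
\end{proof}

To study large $E$, we introduce coordinates $w=(w_0,\ldots,w_m)$ by
\begin{align*}
E=e^{-w_0}+\alpha w_0,\qquad y_1=w_1-w_0,\qquad y_j=w_j\quad(2\leq j\leq m).
\end{align*}
We put
\begin{gather*}
x=(\ep,b_1,\ldots,b_m)=(e^{w_0},e^{w_1},\ldots,e^{w_m}),
\qquad
\theta_j=\frac{\partial}{\partial w_j},
\\
U_T=\{w\ |\ \mathrm{Re}\,w_j<-T\mbox{ for all }j\}.
\end{gather*}
The notation $O(\ep^d)$ means $\ep^d$ times a holomorphic function of $x$ near $x=0$, uniformly in any path parameter.
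Note that each $\theta_j$ preserves $O(\ep^d)$.
Components of vector fields always refer to $\theta_0,\ldots,\theta_m$.

Let $\Theta=\theta_0+\theta_1$ and $\Gamma=\beta\theta_m-\alpha\theta_1$.
Then $\partial/\partial y_j=\theta_j$ and $\partial/\partial E=-\ep(1-\alpha\ep)^{-1}\Theta$, so that
\begin{align}
\{h,f\}
=\sum_{j=1}^{m-1}\left(\theta_{j+1}h\,\theta_jf-\theta_jh\,\theta_{j+1}f\right)
+\frac{\ep}{1-\alpha\ep}\left(\Theta h\,\Gamma f-\Gamma h\,\Theta f\right).
\label{eq:bracket}
\end{align}
With $\rho=r-w_0$, equation \eqref{eq:E} reads
\begin{align}
e^r(1+e^\sigma)+\ep\left(b_1e^{-r-\sigma}+b_2+\cdots+b_m-\alpha r\right)=1.
\label{eq:r}
\end{align}
Let $\sigma$ run along a compact path avoiding the zeros of $1+e^\sigma$, and continue a branch of $r_0=-\log(1+e^\sigma)$ along it.
For small $x$, the implicit function theorem gives a unique solution $r(\sigma,x)$ of \eqref{eq:r} near $r_0$, and
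\begin{align*}
r=r_0-\ep(L_\sigma-\alpha r_0)+O(\ep^2),
\qquad
L_\sigma:=(1+e^{-\sigma})b_1+b_2+\cdots+b_m.
\end{align*}
Here $\ep\dot\sigma=1+O(\ep)$, so the reduction applies.
After dropping a function of $\sigma$ alone, the Hamiltonian of \eqref{eq:reduced} is
\begin{align}
H_\sigma=w_0+\ep(L_\sigma-\alpha r_0)+O(\ep^2).
\label{eq:Hsigma}
\end{align}
By \eqref{eq:bracket}, its equations of motion are
\begin{align}
\frac{dw_0}{d\sigma}&=-\ep^2\,\Gamma L_\sigma+O(\ep^3),
\label{eq:motion0}\\
\frac{dw_j}{d\sigma}&=\ep\left(\theta_{j+1}L_\sigma-\theta_{j-1}L_\sigma+\Gamma w_j\right)+O(\ep^2)
\qquad(1\leq j\leq m),
\label{eq:motion1}
\end{align}
where $\theta_{m+1}:=0$.
In particular, a solution starting in $U_T$ with $T$ large exists along the whole path.

\subsection{Return maps}\label{subsec:RM}

Put $\omega=2\pi\sqrt{-1}$.
Fix any real $\sigma_0<0$ and the real value of $r_0(\sigma_0)$, and let $\Sigma=\{\sigma=\sigma_0\}\subset\C^M$.
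Let $\iota(w)$ be the point of $\Sigma$ with $\rho=r(\sigma_0,x)-w_0$ and with $y$ as above.
Choose $T_*>0$ such that, on $U_{T_*}$, the map $\iota$ is a local biholomorphism, $\dot\sigma\neq0$ at $\iota(w)$, and $|\alpha\ep|<1/2$.

The germs at $x=0$ of maps $w\mapsto w+v(x)$ with $v=O(\ep)$ form a group.
We construct two of its elements.

First, let $A$ be the flow of \eqref{eq:Hsigma} along $\sigma=\sigma_0+\omega s$, $0\leq s\leq1$.
Since $|e^\sigma|<1$ on this path, $r_0$ returns to its initial value.
The solution of \eqref{eq:VL} starting at $\iota(w)$ therefore ends at $\iota(A(w))+\omega(1,0,-1,0,\ldots,0)$ in the coordinates $u$.

Next, let $B_0$ be the flow along a loop based at $\sigma_0$ that winds once positively around $\omega/2$ and around no other zero of $1+e^\sigma$.
Now $r_0$ changes to $r_0-\omega$.
Translate the end point by $\omega(1,1,-1,0,\ldots,0)$.
This fixes $\sigma$ and $y$, adds $\omega$ to $\rho$, and adds $-\omega\alpha$ to $E$.
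By the uniqueness of the solution of \eqref{eq:r} near $r_0$, the translated point is $\iota(B(w))$, where
\begin{align*}
B=B_1\circ B_0,
\qquad
B_1=\exp\left(-\omega\alpha\frac{\partial}{\partial E}\right)
=\exp\left(\frac{\omega\alpha\ep}{1-\alpha\ep}\Theta\right).
\end{align*}
The maps $A$ and $B_0$ are Hamiltonian flows, and $B_1$ is a translation in $E$.
Hence $A$ and $B$ preserve the bracket.

To expand them, let
\begin{align*}
S=b_1+\cdots+b_m,
\qquad
Z=\sum_{j=1}^m(b_{j+1}-b_{j-1})\theta_j,
\qquad
b_0:=\alpha,\quad b_{m+1}:=\beta.
\end{align*}
Thus $Z$ is the lattice \eqref{eq:VL} with two fewer nodes, and $ZS=\Gamma S$.
The integrals of $d\sigma$ and $L_\sigma d\sigma$ are $\omega$ and $\omega S$ along the first path, and both vanish along the second.
Integrating (\ref{eq:motion0}--\ref{eq:motion1}), we find, for $1\leq j\leq m$,
\begin{align}
w_0\circ A&=w_0-\omega\ep^2ZS+O(\ep^3),
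&
w_j\circ A&=w_j+\omega\ep Zw_j+O(\ep^2),
\label{eq:A}\\
w_0\circ B&=w_0+\omega\alpha\ep+\gamma\ep^2+O(\ep^3),
&
w_j\circ B&=w_j+\omega\alpha\ep\,\Theta w_j+O(\ep^2),
\label{eq:B}
\end{align}
where $\gamma$ is a constant.

Let $\G$ be the group generated by $A$ and $B$, and let $\G'$ be its commutator subgroup.
For $T\geq T_*$, we call $g\in\G$ a \textit{return map on $U_T$} if it extends to a holomorphic map $U_T\to U_{T_*}$ with the following property.
For each $w\in U_T$, the solution of \eqref{eq:VL} through $\iota(w)$ reaches $\iota(g(w))$ along some path in complex time, and the Poincar\'e map of $\Sigma$ along this path is the germ of $g$ at $w$, read through $\iota$.
Compositions and inverses of return maps are return maps wherever they are defined.

The two translations above preserve $Y$.
In a word in $A$ and $B$ with both exponent sums zero, they cancel.
We have shown the following.

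\begin{prp}\label{prp:return}
The maps $A$ and $B$ are Poisson maps satisfying \eqref{eq:A} and \eqref{eq:B}.
Every element of $\G'$ is a return map on $U_T$ for sufficiently large $T$.
\qed
\end{prp}

\section{Iterated commutators and non-integrability}\label{sec:comm}

We first show that $\G'$ contains many elements, as measured by the leading terms of their Hamiltonians.
We then produce sequences of return maps converging to the identity, and compare them with a hypothetical differential equation for a conserved quantity.

\subsection{Commutators and their leading terms}\label{subsec:lead}

A \textit{Hamiltonian} of $g\in\G$ is a family $h_s$, $0\leq s\leq1$, of holomorphic functions on some $U_T$, piecewise continuous in $s$, whose flow $\phi_s$ satisfies $\phi_1=g$.
Write $[g,g']=g^{-1}g'^{-1}gg'$.
Since $g'\in\G$ and $\phi_s$ are Poisson maps, differentiation of $\phi_s^{-1}g'^{-1}\phi_sg'$ with respect to $s$ shows that $[g,g']$ has the Hamiltonian
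\begin{align}
(h_s\circ g'-h_s)\circ\phi_s.
\label{eq:comm}
\end{align}
We always equip a commutator with this Hamiltonian.

Let $d\geq3$ and let $f(b)$ be a polynomial.
We say that $g\in\G'$ has the \textit{symbol} $\ep^df$ if it has a Hamiltonian with
\begin{align*}
h_s=O(\ep^d),
\qquad
\bar h:=\int_0^1h_s\,ds=\ep^df(b)+O(\ep^{d+1}).
\end{align*}
In this case,
\begin{align}
\phi_s=\id+O(\ep^d),
\qquad
g=\id+X_{\bar h}+O(\ep^{2d}).
\label{eq:gexp}
\end{align}
By concatenating or reversing flows, symbols with the same $d$ add under composition and change sign under inversion.
By \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:comm}, the commutators $[g,A]$ and $[g,B]$ have the respective symbols
\begin{align}
\omega\ep^{d+1}Zf
\qquad\mbox{and}\qquad
\omega\alpha\ep^{d+1}(d+\theta_1)f.
\label{eq:rules}
\end{align}

\begin{lmm}\label{lmm:first}
The element $g_*=[[A,B],A]$ has the non-zero symbol $\omega^3\alpha\ep^3b_1(b_2-\alpha)$.
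\end{lmm}

\begin{proof}
The map $A$ has the Hamiltonian $h_s=\omega H_\sigma$ with $\sigma=\sigma_0+\omega s$.
By \eqref{eq:Hsigma} and \eqref{eq:B},
\begin{align*}
h_s\circ B-h_s=\omega^2\alpha\left[\ep+\ep^2\left((1+\theta_1)L_\sigma+\gamma_s\right)\right]+O(\ep^3),
\end{align*}
where $\gamma_s$ does not depend on $x$.
The flow of $h_s$ moves $w_0$ by $O(\ep^2)$ and the other coordinates by $O(\ep)$.
Hence the Hamiltonian $h'_s$ of $[A,B]$ has the same expansion.
Then \eqref{eq:A} gives
\begin{align*}
h'_s\circ A-h'_s=\omega^3\alpha\ep^3\left(Z(1+\theta_1)L_\sigma-ZS\right)+O(\ep^4),
\end{align*}
and composition with the flow of $h'_s$ changes only the remainder.
The mean of $L_\sigma$ over $s$ is $S$, and $Z\theta_1S=Zb_1=b_1(b_2-\alpha)$.
The symbol is non-zero by \eqref{eq:assume}; recall that $b_2=\beta$ if $m=1$.
\end{proof}

Order the monomials in $b$ lexicographically, with $b_m>\cdots>b_1$.
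If $g$ has a non-zero symbol, we call the largest term $cx^p$ of that symbol the \textit{leading term} of $g$.
Here $p=(p_0,\ldots,p_m)$ and $p_0=d$.
Let $\E\subset\Z^{m+1}$ be the set of all exponents $p$ that arise in this way.
Define
\begin{align*}
\langle p,q\rangle&=\sum_{j=1}^{m-1}(p_jq_{j+1}-p_{j+1}q_j),&\kappa&=1,&\e&=0&&\mbox{if }m\geq2,
\\
\langle p,q\rangle&=p_0q_1-p_1q_0,&\kappa&=\alpha-\beta,&\e&=(1,0)&&\mbox{if }m=1.
\end{align*}
In both cases, \eqref{eq:bracket} gives $\{x^q,x^p\}=(\kappa\langle p,q\rangle+O(\ep))\,x^{p+q+\e}$.

Let $g$ and $g'$ have the leading terms $cx^p$ and $c'x^q$, with Hamiltonians $h_s$ and $h'_s$.
By \eqref{eq:gexp}, the function \eqref{eq:comm} equals $\{\bar h',h_s\}+O(\ep^{p_0+q_0+3})$.
Therefore, if $\langle p,q\rangle\neq0$, then $[g,g']$ has the leading term
\begin{align}
\kappa\langle p,q\rangle\,cc'\,x^{p+q+\e}.
\label{eq:lead}
\end{align}

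A subset of $\C^{m+1}$ is called Zariski dense if no non-zero polynomial vanishes on it.

\begin{prp}\label{prp:dense}
There are $q\in\E$ and a Zariski dense set $\E_*\subset\E$ such that, for each $p\in\E_*$, the sequence
\begin{align}
p(0)=q,\qquad p(1)=p,\qquad p(n+1)=p(n)+p(n-1)+\e
\label{eq:fib}
\end{align}
satisfies $\delta_n:=\langle p(n),p(n-1)\rangle\neq0$ for all $n\geq1$.
\end{prp}

\begin{proof}
By the second formula of \eqref{eq:rules}, the set $\E$ is closed under increasing $p_0$.

(1)\ Let $m\geq2$, and let $\E'$ be the projection of $\E$ to the coordinates $(p_1,\ldots,p_m)$.
For $2\leq j\leq m$, induction shows that $Z^{j-1}b_1$ is $b_1\cdots b_j$ plus a polynomial in $b_1,\ldots,b_{j-1}$.
By Lemma \ref{lmm:first} and \eqref{eq:rules}, $\E'$ thus contains the vector $\eta_j=(1,\ldots,1,0,\ldots,0)$ with $j$ ones.

Next, $Z^2b_1=f_1-b_1^2b_2$, where $f_1=b_1(b_2-\alpha)^2+b_1b_2b_3$ satisfies $\theta_1f_1=f_1$.
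By \eqref{eq:rules}, $g=[[g_*,A],B]$ and $g'=[[g_*,B],A]$ have the symbols
\begin{align*}
\omega^5\alpha^2\ep^5(5f_1-6b_1^2b_2)
\qquad\mbox{and}\qquad
\omega^5\alpha^2\ep^5(4f_1-4b_1^2b_2).
\end{align*}
So $g^4g'^{-5}$ has the symbol $-4\omega^5\alpha^2\ep^5b_1^2b_2$, and $\eta_1:=(2,1,0,\ldots,0)\in\E'$.

The vectors $\eta_1,\ldots,\eta_m$ are linearly independent.
For $l\geq2$ we have $\langle p,\eta_l\rangle=p_1-p_l-p_{l+1}$, with $p_{m+1}=0$.
Hence $\langle\eta_j,\eta_l\rangle>0$ whenever $j<l$.
Starting from $\eta_2$, we may therefore use \eqref{eq:lead} to add $\eta_1$ any positive number of times, then $\eta_2$ any number of times, then $\eta_3$, and so on.
It follows that $\E'$ contains $\sum_jn_j\eta_j$ for all positive integers $n_j$.
Thus $\E'$ is Zariski dense in $\C^m$, and $\E$ is Zariski dense in $\C^{m+1}$.

Take $q\in\E$ above $\eta_2$, and let $\E_*=\{p\in\E\ |\ \langle p,q\rangle\neq0\}$.
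Removing a hyperplane preserves Zariski density, and $\delta_{n+1}=-\delta_n$ gives the claim.

(2)\ Let $m=1$.
We have $(3,1),(4,1)\in\E$ and $\langle(4j,j),(3,1)\rangle=j$.
By \eqref{eq:lead} and induction, $(4j,j)\in\E$ for all $j\geq1$.
Hence $\E$ contains the Zariski dense set
\begin{align*}
\E_*=\{p\in\Z^2\ |\ 4p_1<p_0<5p_1\}.
\end{align*}
Take $q=(4,1)$.
Then $0<\delta_1<p_1(1)$ and $\delta_{n+1}=p_1(n)-\delta_n$.
Since $p_1(n)$ increases with $n$, we get $0<\delta_n<p_1(n)$ for all $n\geq1$.
\end{proof}

\subsection{Convergence to the identity}\label{subsec:conv}

Given $p\in\E_*$, choose $g_0,g_1\in\G'$ whose leading terms have the exponents $q,p$, and put
\begin{align}
g_{n+1}=[g_n,g_{n-1}]\qquad(n\geq1).
\label{eq:gn}
\end{align}
Let $h_{n,s}$ be the Hamiltonian of $g_n$, and let $v_n=g_n-\id$.
By \eqref{eq:lead}, $g_n$ has a leading term $c_nx^{p(n)}$, and $c_{n+1}=\kappa\delta_nc_nc_{n-1}$.
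Since $\delta_n$ is a non-zero integer, $|\kappa c_{n+1}|\geq|\kappa c_n||\kappa c_{n-1}|$.
Let $\nu_n$ be the Fibonacci numbers, with $\nu_0=0$ and $\nu_1=1$.
For $n\geq1$ we obtain
\begin{align}
p(n)=\nu_np+\nu_{n-1}q+(\nu_{n+1}-1)\e,
\qquad
\log|c_n|\geq-C\nu_n,
\label{eq:growth}
\end{align}
with $C$ independent of $n$.
In particular, $d_n:=p_0(n)\geq\nu_n$, and the entries of $p(n)$ are at most a constant times $\nu_n$.

The next proposition is a Hamiltonian version of the argument in \cite{Ghys93}.

\begin{prp}\label{prp:conv}
For every sufficiently large $T$, all the $g_n$ are return maps on $U_T$.
Moreover, with $R=e^{-T}$, the functions $\bar h_n$ and $v_n$ are holomorphic in the polydisc $|\ep|,|b_j|<R$.
For each multi-index $\mu$ there is $C_\mu$, independent of $n$, such that
\begin{align}
|\theta^\mu\bar h_n|+|\theta^\mu v_n|\leq C_\mu\left|\frac{\ep}{R}\right|^{d_n},
\qquad
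|\theta^\mu(v_n-X_{\bar h_n})|\leq C_\mu\left|\frac{\ep}{R}\right|^{2d_n}
\label{eq:bounds}
\end{align}
in this polydisc.
\end{prp}

\begin{proof}
Let $\|\cdot\|_T$ be the supremum norm on $U_T$, with the maximum norm on vectors.
By Cauchy's inequality and \eqref{eq:bracket}, there is $c\geq1$ such that
\begin{align*}
\|X_h\|_{T+\zeta}\leq\frac{c}{\zeta}\|h\|_T,
\qquad
\sum_j\|\theta_jh\|_{T+\zeta}\leq\frac{c}{\zeta}\|h\|_T
\qquad(T\geq T_*,\ \zeta>0).
\end{align*}
Put $\lambda=1/(16c^2)$, take $T_0=T_1$ large, and let $T_{n+1}=T_n+3\cdot2^{-n}$ for $n\geq1$.
We claim that $g_n$ is a return map on $U_{T_n}$, and that $h_{n,s}$ is holomorphic there with $\|h_{n,s}\|_{T_n}\leq\lambda4^{-n}$.
For $n=0,1$, this holds by Proposition \ref{prp:return} once $T_1$ is large enough.

Assume the claim for $n-1$ and $n$, and put $\zeta=2^{-n}$.
On $U_{T_n+\zeta}$, the vector fields of $h_{n-1,s}$ and $h_{n,s}$ are bounded by $4c\lambda\zeta\leq\zeta/4$.
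Their flows and the inverses of these flows are therefore defined on $U_{T_n+2\zeta}$, and move points by at most $4c\lambda\zeta$.
By the identity theorem, the time-one maps are $g_{n-1}$ and $g_n$.
Starting from $U_{T_{n+1}}$, the four factors of \eqref{eq:gn} can be applied in turn without leaving $U_{T_n+2\zeta}$.
Hence $g_{n+1}$ is a return map on $U_{T_{n+1}}$.
By \eqref{eq:comm} and the mean value inequality,
\begin{align*}
\|h_{n+1,s}\|_{T_{n+1}}\leq c\lambda\zeta\cdot4c\lambda\zeta=\lambda4^{-n-1}.
\end{align*}
This proves the claim.

Consequently $\bar h_n$, $v_n$ and $X_{\bar h_n}$ are bounded on $U_{T_1+3}$, uniformly in $n$.
For $T\geq T_1+4$, their derivatives of each fixed order are uniformly bounded on $U_T$.
Being bounded and $\omega$-periodic in each $w_j$, they are holomorphic functions of $x$ in the polydisc.
Now \eqref{eq:bounds} follows from $\bar h_n=O(\ep^{d_n})$, \eqref{eq:gexp}, and the Schwarz lemma in $\ep$.
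\end{proof}

\subsection{Differential relations for conserved quantities}\label{subsec:rel}

We call a derivative \textit{tangential} if it is taken along the hyperplanes $\sigma=\mathrm{const}$.
The tangential derivatives of $F$ are spanned by
\begin{align}
\left(\frac{\partial}{\partial u_1}+\frac{\partial}{\partial u_2}\right)^{\mu_0}
\left(\frac{\partial}{\partial u_3}\right)^{\mu_1}\cdots
\left(\frac{\partial}{\partial u_M}\right)^{\mu_m}F,
\qquad\mu\in\Z_{\geq0}^{m+1}.
\label{eq:tangential}
\end{align}
We write $j^kv(w)$ for the collection of derivatives of $v$ at $w$ of order at most $k$.

We need the following fact \cite[Proposition 5.23]{AM69}.
Let $\mathcal A\subset\mathcal B$ be integral domains, with $\mathcal B$ finitely generated as an $\mathcal A$-algebra, and let $0\neq Q\in\mathcal B$.
Then there is $0\neq\chi\in\mathcal A$ such that every homomorphism $\mathcal A\to\C$ that does not annihilate $\chi$ extends to a homomorphism $\mathcal B\to\C$ that does not annihilate $Q$.

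\begin{lmm}\label{lmm:linear}
Let $F$ be an additional conserved quantity whose derivatives \eqref{eq:tangential} are algebraically dependent over $\K$.
Then there are $\sigma_0<0$ and $k\geq0$ such that, for almost every $w\in U_{T_*}$, some linear form $\ell_w(v)$ in $j^kv(w)$ has the following properties.
\begin{itemize}
\item[(1)] The linear form $h\mapsto\ell_w(X_h)$ in $j^{k+1}h(w)$ is not zero.
\item[(2)] There is $C_w$ such that $|\ell_w(v)|\leq C_w|j^kv(w)|^2$ whenever $\id+v$ is a return map on some $U_T\ni w$ and $|j^kv(w)|\leq1/C_w$.
\end{itemize}
\end{lmm}

\begin{proof}
Consider polynomials $P$ over $\Ent$ in variables $z_\mu$ that stand for the partial derivatives $\partial^\mu f$ with respect to $(\sigma,\rho,y)$.
Write $P[f]$ for the result of substitution, and let $I$ be the ideal of all $P$ with $P[F]\equiv0$.
It is closed under total differentiation, and $I\cap\Ent=0$.

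By assumption, $I$ contains a non-zero polynomial involving only tangential derivatives.
Choose such a $P$ of least degree, and let $k$ be its order.
Take a variable $z_\mu$ with $|\mu|=k$ that occurs in $P$.
Then $Q_1=\partial P/\partial z_\mu$ is not in $I$.
Since $F$ is additional, some coefficient of the form \eqref{eq:additional} defines a polynomial $Q_2\notin I$ of order one.

Apply the fact above to $\Ent\subset\Ent[\partial^\mu F\ |\ |\mu|\leq k+1]$ and $Q=Q_1[F]Q_2[F]$.
We obtain an entire function $\chi\not\equiv0$ with the following property.
At each point $u$ with $\chi(u)\neq0$, there is a $(k+1)$-jet $\xi$ on which all elements of $I$ of order at most $k+1$ vanish, while $Q_1Q_2$ does not.
Choose $\sigma_0<0$ such that $\chi\not\equiv0$ on $\Sigma$.
For almost every $w$, the point $u=\iota(w)$ satisfies $\chi(u)\neq0$.
Fix such a $w$.

Since $Y$ is transversal to $\Sigma$ at $u$, there is a conserved quantity $f$ near $u$ whose tangential derivatives of order at most $k+1$ at $u$ are those of $\xi$.
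The equations $\partial^\mu(Yf)=0$, $|\mu|\leq k$, determine the remaining derivatives of order at most $k+1$.
They belong to $I$, so $\xi$ satisfies them too.
Hence $j^{k+1}f(u)=\xi$.

Every conserved quantity satisfies $Y\partial^\mu f=[Y,\partial^\mu]f$, and the operator $[Y,\partial^\mu]$ has entire coefficients and order at most $|\mu|$.
So for each $n$ there is a polynomial $P_n$ of order at most $k$ such that $Y^n(P[f])=P_n[f]$ for all conserved quantities $f$.
Taking $F$ shows that $P_n\in I$.
For our $f$, all the $Y^n(P[f])$ therefore vanish at $u$.
A conserved quantity continues analytically along any solution, and it follows that $P[f]$ vanishes along the whole solution through $u$.

Now restrict to $\Sigma$ and use the coordinates $w$.
This is possible because $P$ involves only tangential derivatives.
If $g=\id+v$ is a return map, the continuation of $f$ to $g(w)$ is $f\circ g^{-1}$.
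Hence
\begin{align}
P[f\circ g^{-1}](g(w))=0.
\label{eq:Pg}
\end{align}
For arbitrary $v$, the left-hand side is a fixed holomorphic function of $j^kv(w)$ near $0$.
It vanishes at $0$, and its linear part is
\begin{align*}
v(P[f])(w)-\mathcal L(vf)(w),
\qquad
\mathcal L:=\sum_\mu\frac{\partial P}{\partial z_\mu}[f]\,\partial^\mu,
\end{align*}
where $v$ acts as a vector field.
The first term is zero, because the first total derivatives of $P$ vanish on $\xi$.
Put $\ell_w(v)=\mathcal L(vf)(w)$.
Then \eqref{eq:Pg} and Taylor's theorem give (2).

Finally, $\ell_w(X_h)=-(\mathcal LX_fh)(w)$.
The part of $\mathcal L$ of order $k$ is non-zero at $w$, since $Q_1[f](u)\neq0$.
Also $X_f(w)\neq0$, by $Q_2[f](u)\neq0$ and Lemma \ref{lmm:kernel}.
The part of $\mathcal LX_f$ of order $k+1$ at $w$ is the product of these two, which proves (1).
\end{proof}

\begin{thm}\label{thm:main}
Assume \eqref{eq:assume}, and let $F$ be an additional conserved quantity of the Volterra lattice \eqref{eq:VL}.
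Then the derivatives \eqref{eq:tangential}, including $F$ itself, are algebraically independent over the field $\K$ of meromorphic functions on $\C^M$.
\end{thm}

\begin{proof}
Suppose not, and take $\sigma_0$, $k$ and $\ell_w$ from Lemma \ref{lmm:linear}.
Let $\mu$ run over the $N$ multi-indices in $\Z_{\geq0}^{m+1}$ with $|\mu|\leq k+1$.
Since $\E_*$ is Zariski dense, there are $p^1,\ldots,p^N\in\E_*$ that lie on no hypersurface of degree at most $k+1$.
By \eqref{eq:growth}, for $n\geq1$ the points $p^i(n)$ are the images of the $p^i$ under one invertible affine map.
Hence
\begin{align*}
J_n:=\det\left(p^i(n)^\mu\right)_{i,\mu}
\end{align*}
is a non-zero integer.

For each $p^i$, form the sequence \eqref{eq:gn}, and mark its data with the superscript $i$.
Choose one $T$ for which Proposition \ref{prp:conv} applies to all $N$ sequences, and put
\begin{align*}
\Delta_n(x)=\det\left((R/\ep)^{d^i_n}\,\theta^\mu\bar h^i_n(x)\right)_{i,\mu}.
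\end{align*}
By \eqref{eq:bounds}, the entries are holomorphic and bounded in the polydisc of radius $R$, uniformly in $n$.
For $0<\tau<1$, let $\mathcal M_n(\tau)$ be the mean of $\nu_n^{-1}\log|\Delta_n|$ over the set $|\ep|<\tau R$, $|b_j|<R$, with respect to Lebesgue measure.
We estimate it from both sides.

\textit{Lower bound.}
The function $\Delta_n(0,b)$ is a polynomial whose largest term is
\begin{align*}
J_n\prod_{i=1}^N\left(R^{d^i_n}c^i_n\prod_{j=1}^mb_j^{\,p^i_j(n)}\right).
\end{align*}
On a torus $|b_j|=\mathrm{const}$, the mean of the logarithm of the modulus of a polynomial is at least the logarithm of the modulus of its largest term.
This follows from Jensen's formula, applied successively in $b_m,\ldots,b_1$.
Moreover, $\log|\Delta_n|$ is subharmonic in $\ep$, so its mean over $|\ep|<\tau R$ is at least $\log|\Delta_n(0,b)|$.
Using $|J_n|\geq1$ and \eqref{eq:growth}, we get
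\begin{align}
\mathcal M_n(\tau)\geq-C_1,
\label{eq:lower}
\end{align}
where $C_1$ depends on neither $n$ nor $\tau$.

\textit{Upper bound.}
Fix $w\in U_T$ at which $\ell_w$ exists.
By \eqref{eq:bounds}, $j^kv^i_n(w)\to0$ as $n\to\infty$.
Lemma \ref{lmm:linear} (2) and \eqref{eq:bounds} then give, for large $n$,
\begin{align*}
|\ell_w(X_{\bar h^i_n})|
\leq|\ell_w(v^i_n)|+|\ell_w(v^i_n-X_{\bar h^i_n})|
\leq C'_w\left|\frac{\ep}{R}\right|^{2d^i_n}.
\end{align*}
By Lemma \ref{lmm:linear} (1) and $d^i_n\geq\nu_n$, a fixed non-trivial linear combination of the columns of our matrix thus has all its entries bounded by $C'_w|\ep/R|^{\nu_n}$.
Since the columns are bounded, $|\Delta_n(x)|\leq C''_w|\ep/R|^{\nu_n}$ for large $n$.
Hence
\begin{align*}
\limsup_{n\to\infty}\frac{1}{\nu_n}\log|\Delta_n(x)|\leq\log\left|\frac{\ep}{R}\right|
\end{align*}
for almost every $x$ in the polydisc.
The functions $\nu_n^{-1}\log|\Delta_n|$ are uniformly bounded above, so Fatou's lemma yields $\limsup_n\mathcal M_n(\tau)\leq\log\tau$.
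This contradicts \eqref{eq:lower} as soon as $\log\tau<-C_1$.
\end{proof}

\subsection{Complete integrability}\label{subsec:CI}

We now drop the assumption \eqref{eq:assume}.
The quadratic Poisson bracket of the lattice has rank $2\lfloor M/2\rfloor$.
Complete integrability therefore requires $\lceil M/2\rceil$ functionally independent conserved quantities, and no other bracket on an $M$-dimensional space requires fewer.

\begin{thm}\label{thm:class}
Let $M\geq2$ and $(\alpha,\beta)\in\C^2\setminus\{(0,0)\}$.
Let $F$ be a differentially algebraic conserved quantity of \eqref{eq:VL}, for example a meromorphic or Liouvillian one.
\begin{itemize}
\item[(1)] If $M$ is even, then $F$ is functionally dependent on $H_{01}$.
\item[(2)] If $M$ is odd and $\alpha=\beta$, then $F$ is functionally dependent on $G_1$ and $G_2$.
\item[(3)] If $M$ is odd and $\alpha\neq\beta$, then $F$ is constant.
\end{itemize}
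Consequently, the lattice is completely integrable with differentially algebraic conserved quantities if and only if $M=2$, or $M=3$ and $\alpha=\beta$.
\end{thm}

\begin{proof}
We must show that $F$ is not additional.
By \S\ref{subsec:CQ}, we may assume \eqref{eq:assume}.
An additional conserved quantity then has infinitely many algebraically independent derivatives by Theorem \ref{thm:main}, so it is not differentially algebraic.
The maximal number of independent differentially algebraic conserved quantities is thus $1$, $2$ and $0$ in the three cases.
It reaches $\lceil M/2\rceil$ only for $M=2$ and for $M=3$ with $\alpha=\beta$.
These two cases are completely integrable by \cite{Nobe24}.
\end{proof}

Theorem \ref{thm:main} also excludes integration by symmetries.
A vector field is integrable in the sense of Bogoyavlenskij \cite{Bogoyavlenskij98} if, for some $l$, it is one of $l$ independent commuting vector fields that have $M-l$ independent common conserved quantities.

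\begin{crl}\label{crl:sym}
Let $(\alpha,\beta)\neq(0,0)$, and suppose that $M\geq4$, or that $M=3$ and $\alpha\neq\beta$.
Then every meromorphic vector field $W$ on $\C^M$ with $[W,Y]\wedge Y=0$ satisfies $W\wedge Y=0$.
In particular, \eqref{eq:VL} is not meromorphically integrable in the sense of Bogoyavlenskij.
\end{crl}

\begin{proof}
We may assume \eqref{eq:assume}.
Suppose $W\wedge Y\not\equiv0$.
Near a generic point, $W$ induces a non-vanishing vector field on the space of local orbits of $Y$.
Choose coordinates $s_1,\ldots,s_{M-1}$ on this space in which it is $\partial/\partial s_1$.
Then $s_1$ and $s_1+s_j$ $(j\geq2)$ are $M-1$ independent conserved quantities satisfying $WF=1$.
Since $M-1$ exceeds the number of known conserved quantities, one of them is additional.
It satisfies
\begin{align*}
\left(W-\frac{W\sigma}{Y\sigma}Y\right)F=1,
\end{align*}
which is a non-trivial relation over $\K$ among its tangential derivatives.
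This contradicts Theorem \ref{thm:main}.
Meromorphic integrability in the sense of Bogoyavlenskij would therefore force $l=1$, which Theorem \ref{thm:class} excludes.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The open-end lattice $\alpha=\beta=0$ is completely integrable with polynomial conserved quantities for every $M$ \cite{Suris03}.
Together with this fact, Theorem \ref{thm:class} decides integrability by differentially algebraic functions for all $M\geq2$, $\alpha$ and $\beta$.
For $M\geq4$, a single non-zero boundary value destroys it, however small that value is.
For the signs $\alpha>0>\beta$ of the SIRv model, the two-node lattice is the only integrable one.
Thus the description of its orbits by the Lambert curve has no counterpart by closed-form conserved quantities for any longer chain.

Some restriction on the class of functions is necessary, even for global conserved quantities on the positive orthant.
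Let $\alpha,\beta$ be real.
The flow on $\R^M(u)$ is complete, because $|Y\sum_ia_i|\leq(|\alpha|+|\beta|)\sum_ia_i$.
If $\alpha<0$, then $\dot u_1>|\alpha|$.
If $\beta<0$, then $\dot u_M<-|\beta|$.
If $M$ is odd and $\alpha\neq\beta$, then $\dot G_2=\beta-\alpha\neq0$.
In each of these cases, every orbit crosses a fixed hyperplane exactly once and transversally.
The coordinates of the crossing point are $M-1$ independent real analytic conserved quantities on $\R^M$.
By Theorem \ref{thm:class}, the additional ones among them are not differentially algebraic.

When $M\geq4$ and $\alpha,\beta>0$, with $\alpha=\beta$ if $M$ is odd, the real energy levels are compact and this construction is unavailable.
Our results show that an additional real analytic conserved quantity would have to satisfy the independence statement of Theorem \ref{thm:main}.
They do not decide whether one exists on the whole orthant, or whether the real flow has positive topological entropy.

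\end{document}
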